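\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cD}{\mathcal{D}}

\title{\large\bf Area Spectrum of Kerr and Extremal Kerr Black Holes\\
from an Exact First Law for Quasinormal Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The highly damped quasinormal frequencies of the Kerr black hole are given by elliptic integrals, and Kunstatter's
adiabatic invariant has so far been evaluated only with simplified substitutes for them. We evaluate it in closed
form for arbitrary spin and charge, using the overtone spacing as the transition frequency. The invariant equals
the total area of the two horizons, divided by $8\pi$, plus an explicit elliptic term that lies between $0$ and
$J$. For the Kerr black hole it obeys a Smarr formula and a first law whose coefficients are the spacings of the
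quasinormal spectrum in its three mode numbers. This law extends to any dimension. At fixed $J\neq0$, the gaps of
the resulting area spectrum decrease strictly to $8\pi l_p^2$, so no two of them are equal. The leading correction
to the Kerr levels is of order $J^{4/3}n^{-1/3}$. The extremal Kerr spectrum is equidistant, with spacing
$10.24\,l_p^2$, which is neither $8\pi l_p^2$ nor $4l_p^2$ times the logarithm of an integer.
\end{abstract}

\section{Introduction}

Bekenstein argued that the horizon area of a black hole, being an adiabatic invariant, should have evenly spaced
eigenvalues \cite{bek},
\be
A_n=\alpha\, l_p^2\, n ,
\ee
where $G=c=1$ and $l_p^2=\hbar$. Hod proposed to read off $\alpha$ from the real part of the highly damped
quasinormal modes (QNMs), and obtained $4\ln3$ for the Schwarzschild black hole \cite{hod}. Kunstatter recast this
idea as the Bohr-Sommerfeld quantization of $I=\int dM/\omega$ \cite{kun}. Maggiore later argued that $\omega$
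should be the transition frequency $\omega_c$ between neighboring overtones, which gives $\alpha=8\pi$ \cite{mag}.

Setare and Vagenas \cite{sv} carried Kunstatter's method over to the Kerr black hole. They integrated
$(dM-\Omega\,dJ)/\omega$ with $\omega=m\Omega$, where $\Omega$ is the angular velocity of the horizon. They found
an uneven spectrum for the Kerr black hole and the spacing $8\pi m\,l_p^2$ in the extremal case, and concluded that
better frequencies were needed. Such frequencies were computed numerically by Berti, Cardoso and Yoshida \cite{bcy}
and derived by Keshet and Hod \cite{kh} (see also \cite{kn,kt}). The derivation was extended to the extremal black
hole in \cite{dgm}, and recently to all orders in the inverse overtone number in \cite{hat}.

The adiabatic invariant belonging to these frequencies has remained unevaluated. Vagenas \cite{vag} and Medved
\cite{med} used the approximation $\omega_c\approx1/4M$, which leads to an even spectrum only for $J\ll M^2$ (see
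also \cite{myung}). Daghigh, Green and Mulligan remarked that at finite spin the spacing depends on the spin
\cite{dgm}. The closest work to ours is that of Kwon and Nam \cite{kwon}. They found that the total reflection
modes quantize the area $A_+$ of the event horizon. In the approximation $\omega_c\approx1/4M$ they also found that
the QNMs quantize the total area $A_++A_-$ of the two horizons, a combination considered earlier in
\cite{makela,dgm}. Because of the elliptic integrals involved, they left open what the QNMs and the total
transmission modes quantize at general spin.

Here we answer this question, without any approximation in the spin or the charge. We take two things from earlier
work: the Keshet-Hod formula, and the quantization rule of Kunstatter and Maggiore. The latter is a physical
hypothesis. It is used only to turn the invariant into a spectrum, and the identities and inequalities below do not
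depend on it. In Section 2 we compute the invariant, derive its first law and obtain the area spectrum. Section 3
deals with the extremal Kerr black hole, and Section 4 extends the first law to higher dimensions. Section 5
contains our conclusions. Three estimates are proved in the Appendix.

\section{Kerr and Kerr-Newman Black Holes}

Consider a black hole of mass $M$, angular momentum $J=Ma>0$ and charge $Q$, with $a^2+Q^2\le M^2$. The Kerr black
hole is the case $Q=0$. We write
\be
K=r^2+a^2,\qquad g=Q^2-2Mr,\qquad \Delta=K+g .
\ee
The horizons lie at the roots $r_\pm$ of $\Delta$. Their areas, and the surface gravity and angular velocity of the
event horizon, are
\be
A_\pm=4\pi K(r_\pm),\qquad \kappa=\frac{r_+-r_-}{2K(r_+)},\qquad \Omega=\frac{a}{K(r_+)} .
\ee
They satisfy $(\partial A_+/\partial M)_{J,Q}=8\pi/\kappa$ and
\be
\frac{A_++A_-}{8\pi}=2M^2-Q^2,\qquad \frac{A_+A_-}{64\pi^2}=J^2+\frac{Q^4}{4},\qquad
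4M\kappa=1-\frac{A_-}{A_+}.
\label{areas}
\ee

The highly damped modes are governed by the quartic
\be
q=K^2-a^2\Delta=r^2K-a^2g .
\label{q}
\ee
It is strictly convex, with $q(0)\le0$ and $q'(0)>0$. It therefore has two simple real roots $r_a<0\le r_b$ and one
pair of complex conjugate roots. On $[r_a,r_b]$ we have $g\ge0$ and $\Delta>0$. Since $g(r_-)<0$, this interval
lies to the left of $r_-$. Moreover $r_a\ge-M$, because $q(-M)=M^4-a^2(M^2+Q^2)\ge0$.

The result of Keshet and Hod \cite{kh} is the following. Take a massless field of spin weight $s$, which must be a
neutral scalar if $Q\ne0$. Let the azimuthal number be $m$, and let the separation constant be on a normal prolate
branch, where it behaves as $i(2L+1)a\omega$ with $L=0,1,2,\dots$ (for a scalar, $L=l-|m|$). Then, for large
overtone number $k$,
\be
2\int_C\left(\omega q+\frac{q_1}{2}\right)\frac{dr}{\Delta\sqrt q}=2\pi\left(k+\frac12\right)+O(|\omega|^{-1}),
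\label{KH}
\ee
\be
q_1=2amg-i(2L+1)a\Delta+2is\left[2r\Delta-(r-M)K\right].
\ee
The path $C$ joins the two complex roots of $q$ and crosses the real axis once, to the right of $r_+$. The same
condition holds for the extremal Kerr black hole \cite{dgm}.\footnote{The limit $k\to\infty$ is always taken first,
at fixed black hole parameters; it does not commute with $a\to0$ \cite{dgm}. We take $m\ne0$, since axisymmetric
modes need separate care on the negative imaginary axis \cite{hat}.}

We first bring (\ref{KH}) to a real form. Put $Y=\sqrt{-q}$ on $[r_a,r_b]$ and define
\be
\av{F}=\frac1\pi\int_{r_a}^{r_b}F\,\frac{dr}{Y}.
\ee
We shall also need the two angles
\be
\phi_1=\arctan\frac KY,\qquad \phi_2=\arctan\frac{r\sqrt K}{Y}.
\label{angles}
\ee
By (\ref{q}), $\sin\phi_1=K/(a\sqrt\Delta)$ and $\sin\phi_2=r\sqrt K/(a\sqrt g)$. Logarithmic differentiation gives
\be
Y\frac{d\phi_1}{dr}=2r-\frac{(r-M)K}{\Delta},\qquad
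Y\sqrt K\,\frac{d\phi_2}{dr}=2r^2+a^2+\frac{MrK}{g}.
\label{dangles}
\ee

Cut the plane along $C$ and $[r_a,r_b]$, and let $y$ be the branch of $\sqrt q$ that behaves as $r^2$ at infinity.
Twice the integral along $C$ is the integral over a counterclockwise loop $\Gamma$ around $C$. (The other sign of
the root would only relabel $k$.) Continuing from the negative real axis, we find $y=-iY$ on the upper side of
$[r_a,r_b]$, and $y=-K+O(\Delta)$ near both horizons. For a rational function $F$ whose only finite poles are
$r_\pm$, Cauchy's theorem gives
\be
\frac1{2\pi i}\oint_\Gamma F\,\frac{dr}{y}=\av F+c_\infty-R .
\label{deform}
\ee
Here $c_\infty$ is the coefficient of $1/r$ in $F/y$ at infinity, and $R$ is the total residue of $F/y$ at the
horizons.

Four functions $F$ occur in (\ref{KH}). For $F=q/\Delta$, the singular part of $F/y$ at the horizons is that of
$-K/\Delta$, so $R=-2M$, while $c_\infty=2M$. For $F=g/\Delta$ the singular part is that of $1/\Delta$, so
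$R=c_\infty=0$. For $F=1$ also $R=c_\infty=0$. For the spin term $F=2r-(r-M)K/\Delta$ we have $R=c_\infty=1$, and
$\av F=0$ by (\ref{dangles}), since $\phi_1=\pi/2$ at both ends. These values also hold when $r_+=r_-$. The
frequencies are thus
\be
\omega=-m\varpi+i\epsilon\left(L+\frac12\right)-i\omega_c\left(k+\frac12\right)+O(k^{-1}),
\label{spec}
\ee
where
\be
\frac1{\omega_c}=4M-U,\qquad \frac{\varpi}{\omega_c}=a\av{\frac g\Delta},\qquad
\frac{\epsilon}{\omega_c}=a\av1 ,
\label{three}
\ee
\be
U=-\av{\frac q\Delta}=\frac1\pi\int_{r_a}^{r_b}\frac{Y}{\Delta}\,dr .
\label{U}
\ee
Since $Y/\Delta=a^2Y/(K^2+Y^2)\le a^2/2K$, we have
\be
0<U<\frac a2 .
\label{Ubound}
\ee
Hence $\omega_c$, $\varpi$ and $\epsilon$ are all positive, and $\omega_c=\lim(|\omega_k|-|\omega_{k-1}|)$ is
Maggiore's transition frequency. In the equatorial plane $g_{\varphi\varphi}=q/r^2$. The whole deviation of
$\omega_c$ from $1/4M$ therefore comes from the interval in which the azimuthal circles are timelike.

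We now compute the adiabatic invariant. Any work terms drop out at fixed $J$ and $Q$, so the prescriptions of
\cite{sv,vag,med} and of \cite{kwon} both require
\be
\left(\frac{\partial I}{\partial M}\right)_{J,Q}=\frac1{\omega_c}.
\ee
We fix the constant of integration by requiring the Schwarzschild result for heavy black holes, that is,
$I-A_+/8\pi\to0$ as $M\to\infty$ at fixed $J$ and $Q$. By (\ref{areas}) and (\ref{three}),
\be
I=\frac{A_++A_-}{8\pi}+N,\qquad N=\int_M^\infty U(M',J,Q)\,dM' .
\label{IN}
\ee
The convergence of $N$ will follow from its evaluation.

By (\ref{U}), $N$ is a double integral of a positive function, and we may integrate in any order. The key step is
to integrate over the mass at fixed $w=M'r$, rather than at fixed $r$. Then $g=Q^2-2w$ and $W=\sqrt{w^2+J^2}$ do
not depend on $M'$. With $Z=M'^2Y$ we have
\be
Z^2=J^2gM'^2-w^2W^2,\qquad M'^2\Delta=\frac{Z^2+W^4}{J^2},\qquad
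\frac{dM'}{M'}=\frac{Z\,dZ}{Z^2+w^2W^2}.
\ee
The integrand becomes rational in $Z$:
\begin{align}
\frac Y\Delta\,dr\,dM'&=\frac{J^2Z^2\,dZ\,dw}{(Z^2+W^4)(Z^2+w^2W^2)}\nonumber\\
&=\left[\frac{W^2}{Z^2+W^4}-\frac{w^2}{Z^2+w^2W^2}\right]dZ\,dw .
\label{rational}
\end{align}
The domain is $w<Q^2/2$ and $Z>Z_0(w)$. Here $Z_0=M^2Y(w/M)$ for $Mr_a\le w\le Mr_b$, and $Z_0=0$ otherwise.
Integrating over $Z$, we obtain
\be
N=\frac1\pi\int_{-\infty}^{Q^2/2}\left(\phi_1-\frac wW\,\phi_2\right)dw ,
\label{Nw}
\ee
where $\phi_1=\arctan(W^2/Z_0)$ and $\phi_2=\arctan(wW/Z_0)$. These are the angles (\ref{angles}) at $r=w/M$,
continued by the constants $\pm\pi/2$ outside the interval. Replacing $Z_0$ by $0$ enlarges the domain and turns
the integrand of (\ref{Nw}) into $\frac\pi2(1-|w|/W)$. Since $\int_0^\infty(1-w/W)\,dw=J$, the integral $N$
converges and
\be
0<N<J,\qquad\mbox{with}\quad N<J/2\quad\mbox{if}\quad Q=0 .
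\label{Nbound}
\ee

Next we use $(w/W)\,dw=dW$ and integrate by parts:
\be
\pi N=\Big[w\phi_1-W\phi_2\Big]_{-\infty}^{Q^2/2}+\int\left(W\,d\phi_2-w\,d\phi_1\right).
\ee
The lower boundary term is the limit of $\frac\pi2(w+W)$, which is zero. The remaining integral is given by
(\ref{dangles}), with $w=Mr$ and $W=M\sqrt K$. If $Q\ne0$, then $0<Mr_b<Q^2/2$, so both angles equal $\pi/2$ at
the upper limit. The invariant of the Kerr-Newman black hole is therefore
\be
I=2M^2-\frac{3Q^2}{4}-\frac12\sqrt{J^2+\frac{Q^4}4}
+M\av{a^2+\frac{r(r-M)K}{\Delta}+\frac{MrK}{g}} ,
\label{IKN}
\ee
in which the last term is a complete elliptic integral.

If $Q=0$, then $Z_0$ vanishes like $|w|^{1/2}$ as $w\to0$. Hence $\phi_2\to0$ and there is no boundary
term.\footnote{The invariant is still continuous at $Q=0$, as (\ref{Nw}) shows. As $Q\to0$ in (\ref{IKN}), the zero
of $g$ approaches $r_b$ and its contribution cancels the square root.} Also $Mr/g=-1/2$ and
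$2r(r-M)=\Delta+r^2-a^2$. For the Kerr black hole we thus get
\be
I=2M^2+\frac M2\av{\frac{K^2+2a^2g}{\Delta}} .
\label{IK}
\ee
Because $K^2=q+a^2\Delta$, this contains exactly the three integrals that appear in (\ref{three}). We arrive at our
main result,
\be
\boxed{\;I=\frac{M+(2\varpi+\epsilon)J}{2\,\omega_c}\;}
\label{smarr}
\ee
for all $0<J\le M^2$. The invariant can be read off from the spacings of the spectrum (\ref{spec}) in $k$, $m$ and
$L$, with no integration left to do.

Equation (\ref{smarr}) has the form of Smarr's formula \cite{smarr}. The scaling
$I(\lambda M,\lambda^2J)=\lambda^2I(M,J)$ gives $M\partial_MI+2J\partial_JI=2I$, and comparison with (\ref{smarr})
determines $\partial_JI$. The result is an exact first law,
\be
dM=\omega_c\,dI+\Omega_*\,dJ,\qquad \Omega_*=-\varpi-\frac\epsilon2 .
\label{firstlaw}
\ee
An independent proof is given in Section 4.

We can now impose $I=n\hbar$ at fixed $J$ and $Q$. The level number $n$ is unrelated to the overtone number $k$.
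Since $I$ increases with $M$ without bound, each $n\hbar$ above the extremal value of $I$ determines one mass and
one event horizon area $A_n$. From (\ref{areas}) and (\ref{three}),
\be
\frac{dA_+}{dI}=\frac{8\pi\omega_c}{\kappa}
=8\pi\left(1-\frac{A_-}{A_+}\right)^{-1}\left(1-\frac U{4M}\right)^{-1}.
\label{slope}
\ee
The product $A_+A_-$ is fixed, so $A_-/A_+$ decreases strictly from $1$ to $0$ as $M$ grows. In the Appendix we
prove that $U/M$ is also strictly decreasing, and by (\ref{Ubound}) it tends to zero. Hence $A_+$ is a strictly
concave function of $I$, whose slope falls from infinity at extremality to $8\pi$. For every $J>0$, every $Q$ and
all allowed $n$, it follows that
\be
A_{n+1}-A_n>A_{n+2}-A_{n+1}>8\pi l_p^2,\qquad \lim_{n\to\infty}(A_{n+1}-A_n)=8\pi l_p^2 .
\label{gaps}
\ee
This conclusion does not depend on the constant of integration in $I$.

The total area is not evenly spaced either, since $d(A_++A_-)/dI=8\pi(1-U/4M)^{-1}$ is strictly decreasing. Its
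gaps, however, lie between $8\pi l_p^2$ and $\frac87\,8\pi l_p^2$ by (\ref{Ubound}), even at extremality. By
(\ref{Nbound}), its levels lie less than $8\pi J$ below $8\pi l_p^2n$.

For the Kerr black hole we can also give the high levels explicitly. With $j=J/M^2$, the Appendix shows that
\be
\frac UM=\frac{2^{2/3}B}{8\pi}\,j^{4/3}+O(j^2),\qquad B=\frac{\sqrt\pi\,\Gamma(1/6)}{\Gamma(2/3)}\approx7.286 .
\label{small}
\ee
Integration over the mass gives $N=(3B/8\pi)J^{4/3}(2M^2)^{-1/3}+O(J^2/M^2)$. In (\ref{IN}) we then have
$2M^2=I\,[1+O(j^{4/3})]$ and $A_-=O(J^2/M^2)$, so that
\be
A_n=8\pi l_p^2\,n-\frac{3B\,J^{4/3}}{(l_p^2\,n)^{1/3}}+O\!\left(\frac{J^2}{l_p^2\,n}\right).
\label{levels}
\ee
The approximation $\omega_c\approx1/4M$ misses the second term. That term is larger than the inner horizon area, so
the approximation does not give the leading effect of rotation even for slowly rotating black holes.

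We close this section with three remarks on the Kerr case. The first concerns the work term. Let
$\tilde\Omega=f(j)/M$ be any angular velocity with $f(j)\to0$ as $j\to0$. By (\ref{firstlaw}),
\be
\frac{dM-\tilde\Omega\,dJ}{\omega_c}=dI+\frac{\Omega_*-\tilde\Omega}{\omega_c}\,dJ .
\ee
The last coefficient depends only on $j$, so this form is closed only if the coefficient is constant. The constant
must be zero, because $-\Omega_*/\omega_c=(2N+MU)/2J=O(j^{1/3})$. Thus $\Omega_*$ is the only such angular velocity
for which the integral is independent of the path. In particular, the integral with the horizon value $\Omega>0$,
proposed in \cite{sv}, depends on the path when the true $\omega_c$ is used. The same holds for
$\tilde\Omega=-\varpi$, the value suggested by the thermodynamic reading of the QNMs in \cite{kn}.

The second remark concerns the total transmission modes. Their spacing $\omega_T$ satisfies
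$1/\omega_T=1/\kappa-1/\omega_c$ \cite{kn}, so their invariant is $A_+/8\pi-I$ \cite{kwon}. It is now explicit as
well:
\be
I_T=-\frac{A_-}{8\pi}-\frac M2\av{\frac{K^2+2a^2g}{\Delta}} .
\ee
Together with (\ref{IK}), this answers the question of Kwon and Nam. At small spin the second term dominates, so
these modes do not quantize the inner horizon area even to leading order.

Lastly, Keshet and Ben-Meir have reported a second sector of highly damped modes, with a different angular behavior
and with spacing $\kappa$ \cite{kbm}. For that spacing the integral is elementary and equals $A_+/8\pi$, as it does
for the total reflection modes \cite{kwon}. Our results concern the sector (\ref{spec}).

\section{Extremal Kerr Black Hole}

The invariant (\ref{smarr}) is regular at $J=M^2$, so the extremal black hole needs no separate prescription. We
set $M=a=1$ for the moment and write $x=-r$ and $z=1+x$. Then $0\le x\le1$, $\Delta=z^2$, $g=2(z-1)$ and
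\be
Y^2=x(1-x)(x^2+x+2)=-z^4+4z^3-7z^2+8z-4 .
\ee
The map $z\to2/z$ exchanges the ends of $[1,2]$ and preserves $|dz|/Y$. Therefore $\av{z^{-1}}=\av z/2$ and
$\av{z^{-2}}=\av{z^2}/4$. These relations remove the denominators from (\ref{three}), (\ref{U}) and (\ref{IK}):
\be
U=\av{1-2(1-x)^2},\qquad \frac\varpi{\omega_c}=\frac{\av{1-x^2}}2,\qquad N=\frac{\av{(1-x)(3-x)}}2 .
\label{extint}
\ee
The integrals are evaluated in the Appendix, with an error bound. Restoring $M$, we find
\be
M\omega_c\approx0.2563,\qquad M\varpi\approx0.0517,\qquad M\epsilon\approx0.1547 .
\ee
The second number agrees with the value $0.051704$ quoted in \cite{kh}. The invariant is $I=\sigma M^2$, where
\be
\sigma=2+\frac1{2\pi}\int_0^1(3-x)\sqrt{\frac{1-x}{x(x^2+x+2)}}\;dx\approx2.454 .
\ee
As in \cite{sv}, we move along the extremal family and impose no separate quantization on $J$. Since $A=8\pi M^2$,
the condition $I=n\hbar$ gives
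\be
A_n=\frac{8\pi}{\sigma}\,l_p^2\,n=(10.240\pm0.001)\,l_p^2\,n .
\label{extspec}
\ee
The spectrum is equidistant, and its spacing does not depend on $m$, $L$ or $s$. The spacing lies strictly between
$4\ln12\approx9.940$ and $4\ln13\approx10.260$, in units of $l_p^2$. It is therefore not four times the logarithm
of an integer, as the counting argument of Bekenstein and Mukhanov \cite{bm} would require.

Because $J$ varies along the extremal family, the number in (\ref{extspec}) does depend on the work term, which
Section 2 fixed uniquely. The extremal calculation of \cite{sv} omits this term and uses $\int dM/\omega$, which
gives the spacing $16\pi M\omega\,l_p^2$. With the true frequencies this is $12.88\,l_p^2$ for $\omega=\omega_c$,
and $2.60\,|m|\,l_p^2$ for Hod's choice $\omega=|m|\varpi$. None of these prescriptions yields $8\pi l_p^2$ or
$4l_p^2\ln3$.

\section{Higher-Dimensional Kerr Black Hole}

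The first law (\ref{firstlaw}) is not special to four dimensions or to the loop $\Gamma$. For a $D$-dimensional
black hole with a single rotation parameter \cite{mp},
\be
g=-\mu\,r^{5-D},\qquad \mu\propto M,\qquad J=\frac{2Ma}{D-2},
\ee
and the highly damped scalar problem is again governed by $y^2=q$, with $\Delta=K+g$ and $q$ as in (\ref{q})
\cite{kt}. Take any closed cycle on this curve that avoids $r=0$ and the zeros of $\Delta$ and $q$. Write
$\{F\}=(2\pi i)^{-1}\oint F\,dr/y$, and, assuming $\{q/\Delta\}\ne0$, define
\be
\frac1{\omega_c}=\left\{\frac q\Delta\right\},\qquad \frac\varpi{\omega_c}=a\left\{\frac g\Delta\right\},\qquad
\frac\epsilon{\omega_c}=a\{1\}.
\ee
For $D=4$ and the loop $\Gamma$, these are the quantities (\ref{three}).

Let $F_1=K^2/(\Delta y)$ and $F_2=2a^2g/(\Delta y)$. We claim that, at fixed $J$,
\be
\partial_M\Big[M\big((D-3)F_1+F_2\big)\Big]+\partial_r\Big[r(F_1-F_2)\Big]=(D-2)\frac{q}{\Delta y}.
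\label{identity}
\ee
To prove it, regard $F_1$ and $F_2$ as functions of $r^2$, $a^2$ and $g$. They are homogeneous of degree zero in
these variables, and
\be
M\partial_M=-2a^2\partial_{a^2}+g\partial_g,\qquad r\partial_r=2r^2\partial_{r^2}+(5-D)g\partial_g .
\ee
Euler's relation eliminates $\partial_{r^2}$ and reduces the left side of (\ref{identity}) to
\be
(D-2)\left(F_1-2a^2\partial_{a^2}F_1+g\partial_gF_2\right).
\ee
Using $\partial_{a^2}q=r^2-g$ and $\partial_gq=-a^2$, we find
\be
2a^2\partial_{a^2}F_1-g\partial_gF_2
=\frac{a^2}{\Delta y}\left[2K-\frac{K^2(r^2-g)+a^2g^2}{q}\right]=\frac{a^2}{y},
\ee
because $K^2(r^2-g)+a^2g^2=(K-g)\,q$. Since $F_1-a^2/y=q/(\Delta y)$, the claim follows.

The cycle can be held fixed under small changes of $M$, and the $r$-derivative in (\ref{identity}) integrates to
zero around it. Hence
\be
I=\frac1{\omega_c}\left[\frac{D-3}{D-2}\,M+\left(\varpi+\frac{D-3}2\,\epsilon\right)J\right]
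\ee
satisfies $\partial_MI=1/\omega_c$. Under a change of the length scale, $M$ has weight $D-3$, while $I$ and $J$
have weight $D-2$. The scaling argument of Section 2 then gives
\be
dM=\omega_c\,dI-\left(\varpi+\frac{D-3}{2}\,\epsilon\right)dJ .
\ee
For $D=4$ we recover (\ref{smarr}) and (\ref{firstlaw}). For $D>4$ this evaluates Kunstatter's integral for any
family of modes whose spacing is set by such a cycle. We do not examine here which cycles the boundary conditions
select.

\section{Conclusions}

We have carried out the program of \cite{sv} with the true highly damped frequencies. Kunstatter's invariant is
given in closed form by (\ref{IKN}) for the Kerr-Newman black hole and by (\ref{smarr}) for the Kerr black hole.
In the Kerr case it obeys a first law that ties together the three spacings of the quasinormal spectrum. This law is
a property of classical perturbation theory, and it holds whether or not the area is quantized.

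If the Kunstatter-Maggiore rule is accepted, then no rotating Kerr-Newman black hole has an evenly spaced area
spectrum in this sector at fixed $J$ and $Q$. Bekenstein's value $8\pi l_p^2$ is the greatest lower bound of the
gaps and is never attained. Along the extremal Kerr family the spectrum is even, with spacing $10.24\,l_p^2$.
Neither result supports a universal spacing $4l_p^2\ln3$.

The shift $\epsilon/2$ in the angular velocity is forced by integrability, but we do not have a physical
explanation for it. It would be interesting to find one, and to see whether a similar law holds with a cosmological
constant or with several rotation parameters.

\section{Appendix}

We set $M=1$ throughout.

\medskip\noindent
{\it Monotonicity of $U/M$.} Put $e=Q^2$. Raising the mass at fixed $J$ and $Q$ lowers the dimensionless parameters
$a$ and $e$ by a common factor. We must therefore show that $(a\partial_a+e\partial_e)U>0$. Let $v(r)$ be
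continuous and piecewise smooth, and set $\cD=a\partial_a+e\partial_e+v\partial_r$. The function $Y$ vanishes like
a square root at both ends of $[r_a,r_b]$. We may thus differentiate (\ref{U}) under the integral sign and add the
total derivative of $vY/\Delta$, which gives
\be
(a\partial_a+e\partial_e)U=\frac1\pi\int_{r_a}^{r_b}\frac Y\Delta\,S\,dr,\qquad
S=\frac{\cD(Y^2)}{2Y^2}-\frac{\cD\Delta}{\Delta}+\frac{dv}{dr}.
\ee
We choose $v$ separately on each side of $r=0$, with $v(0)=0$.

For $r=-x<0$ we have $x\le1$, and we take $v=\nu r$ with $\nu=(2-x)/(3-x)\le2/3$. Here $Y^2=a^2e+a^2x(2-x)-x^4$
and $\Delta=x^2+2x+a^2+e\le4$. Direct calculation gives
\be
\cD(Y^2)=4\nu Y^2+(3-4\nu)a^2e,\qquad \cD\Delta=2\Delta-e-\frac{8x}{3-x},
\ee
and $dv/dr=\nu-x/(3-x)^2$. Therefore
\be
S\ge3\nu-2+\frac{2x}{3-x}-\frac{x}{(3-x)^2}=\frac{x(2-x)}{(3-x)^2}>0 .
\ee

The range $0<r<r_b$ occurs only if $e>0$, and $g>0$ on its closure. There we take $v=\nu r$ with
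\be
\nu=1-\frac1{2\beta},\qquad \beta=1+\frac{r^2}K+\frac rg .
\ee
Since $\beta\ge1$ increases with $r$, we have $1/2\le\nu<1$ and $dv/dr\ge1/2$. Next, $\cD g=g+r/\beta\le2g$ and
$\cD K=2\nu r^2+2a^2\le2K$, so $\cD\Delta\le2\Delta$. Finally,
\be
\cD\ln(a^2g)=\cD\ln(r^2K)=3+\frac r{g\beta},
\ee
so that $Y^2=a^2g-r^2K$ satisfies $\cD(Y^2)\ge3Y^2$. Hence $S\ge\frac32-2+\frac12=0$, and the proof is complete.
For $Q=0$ it shows that $\omega_c$ increases strictly with the spin at fixed mass, which accounts for the
monotonicity observed numerically in \cite{bcy}.

\medskip\noindent
{\it Small spin.} Let $Q=0$ and $\xi=-r_a$. Then $a^2=\xi^3/(2-\xi)$, so $\xi=(2a^2)^{1/3}[1+O(\xi)]$. With
$r=-\xi t$ and $\eta=\xi/(2-\xi)\le\xi$, equation (\ref{U}) becomes
\be
U=\frac{\xi^2}{\pi}\int_0^1\frac{\sqrt{t(1-t)(1+t+t^2+\eta)}}{2t+\xi t^2+\xi\eta}\,dt .
\ee
Dropping $\eta$ from the numerator changes the integral by $O(\xi)$. So does replacing the denominator by $2t$,
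because the numerator is at most $2\sqrt t$ and
\be
0\le\frac1{2t}-\frac1{2t+\xi t^2+\xi\eta}\le\frac\xi4+\frac{\xi^2}{2t(2t+\xi^2)} .
\ee
What remains is the Beta integral $\frac12\int_0^1t^{-1/2}(1-t^3)^{1/2}dt=B/8$. Thus $U=B\xi^2/8\pi+O(\xi^3)$,
which is (\ref{small}).

\medskip\noindent
{\it Extremal integrals.} Put $x=(1+u)/2$ with $u=\cos\theta$. The generating function of the Legendre polynomials
gives
\be
\av F=\frac{2}{\pi\sqrt{11}}\int_0^\pi F\sum_{p\ge0}f_p\,u^p\,d\theta,\qquad
f_p=11^{-p/2}P_p\!\left(-\frac2{\sqrt{11}}\right).
\ee
The coefficients obey $11(p+1)f_{p+1}=-2(2p+1)f_p-pf_{p-1}$, with $f_0=1$. To six decimals, $f_1,\dots,f_7$ are
\begin{gather*}
-0.181818,\quad 0.004132,\quad 0.009767,\quad -0.003389,\\
0.000399,\quad 0.000124,\quad -0.000073 .
\end{gather*}
Since $|P_p|\le1$, the omitted terms change $\av F$ by less than $6\times10^{-5}$ times the mean of $|F|$ over
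$\theta$. The terms kept contribute $0.603525$, $-0.052548$ and $0.301827$ to $\av1$, $\av u$ and $\av{u^2}$
respectively. Equation (\ref{extint}) then gives
\begin{align}
U&=\tfrac12\av{1+2u-u^2}\approx0.09830,\nonumber\\
\varpi/\omega_c&=\tfrac18\av{3-2u-u^2}\approx0.20173,\\
N&=\tfrac18\av{5-6u+u^2}\approx0.45434,\nonumber
\end{align}
each with an error below $10^{-4}$. With $\epsilon/\omega_c=\av1$ and $\sigma=2+N$, these yield the numbers in
Section 3.

\end{document}
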